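# Area-tilted random walk ensembles: any number of curves, the sharp boundary threshold, and the critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hegde, Kim and Serio proved that $n$ non-crossing random walks with geometric area tilts converge to the stationary area-tilted Brownian line ensemble. They assumed log-concave steps, $n\le N^\delta$, and boundary heights at most $N^{1-\varepsilon}$. We remove the bound on $n$, replace log-concavity by a tail regularity condition, and find the exact condition on the boundary heights. The threshold is macroscopic and explicit. In a window of width $N^{2/3}$ around it, the walks converge to the non-stationary Gibbs states of Basu Roy Chowdhury, Caputo and Ganguly.

## 1. Introduction

### 1.1 The model

Let $\mathbb S$ be $\mathbb Z$ or $\mathbb R$, with counting or Lebesgue measure. Let $p$ be a probability density on $\mathbb S$ with mean $0$ and variance $\sigma^2>0$, and put $\Lambda(\theta)=\log\int e^{\theta x}p(x)\,dx$. Fix $a>0$ and $b>1$. Write $a_i=ab^{i-1}$ and $\nabla X(t)=X(t)-X(t-1)$.

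Take integers $M_-<0<M_+$. The ensemble consists of paths $X_1,\dots,X_n:\{M_-,\dots,M_+\}\to\mathbb S$ with $X_i(M_-)=u_i$ and $X_i(M_+)=v_i$. Their joint density is proportional to
$$
\mathbf 1\{X_1\ge\dots\ge X_n\ge 0\}\ \prod_{i=1}^n\Big[\exp\Big(-\frac{a_i}{N}\sum_tX_i(t)\Big)\prod_t p(\nabla X_i(t))\Big].
$$
The data $n,M_\pm,\mathbf u,\mathbf v$ depend on the real parameter $N\to\infty$, and we assume that the normalizing constant is positive. A lattice $q\mathbb Z$ reduces to $\mathbb Z$ on dividing $X$ and $N$ by $q$. Interpolate the paths linearly and set
$$
\mathsf H=\sigma^{2/3}N^{1/3},\qquad \mathsf T=\sigma^{-2/3}N^{2/3},\qquad x_i(t)=X_i(\mathsf Tt)/\mathsf H .
$$
Convergence of $\mathbf x=(x_i)$ means weak convergence for the locally uniform topology on $C(\mathbb N\times\mathbb R)$.

### 1.2 Previous results

Caputo, Ioffe and Wachtel [CIW1, CIW2] proposed this model for the level lines of the solid-on-solid (SOS) surface above a wall. They constructed a stationary Brownian Gibbs state $\mu_{a,b}$, which Caputo and Ganguly [CG] characterized. Basu Roy Chowdhury, Caputo and Ganguly [BCG] found all extremal Gibbs states. These form a family $\nu_{s_-,s_+}$ indexed by $-\infty\le s_-<s_+\le\infty$, with $\nu_{-\infty,\infty}=\mu_{a,b}$; see §2.

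For walks, Ioffe, Shlosman and Velenik [ISV] treated $n=1$. Serio [S] treated $N\to\infty$ followed by $n\to\infty$. To our knowledge, the best result with $n$ and $N$ diverging together is the following.

> **Theorem (Hegde–Kim–Serio [HKS]).** Let $p$ be log-concave, $M_\pm=\pm N$ and $u_1,v_1\le N^{1-\varepsilon}$. If $n\to\infty$ and $n\le N^{\delta(\varepsilon)}$, then $\mathbf x\Rightarrow\mu_{a,b}$.

They also allow $M_\pm=\pm LN^{2/3}$, with $(\log N)^{1/3+\gamma}\le L\le N^{1/3}$ and $u_1,v_1\le L^{2-\kappa}N^{1/3}$. By analogy with [BCG], they point to a critical window of width $N^{2/3}$ at heights of order $N$.

Dembo, Lubetzky and Zeitouni [DLZ] recently treated macroscopically curved profiles in a wedge. They take SOS steps and a fixed number of curves, and their local limits exclude the $N^{2/3+\varepsilon}$-neighbourhoods of the points where a curve leaves the wall. The level lines of the SOS surface itself (see [SOS]) are not treated here.

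### 1.3 New results

We make three assumptions.

**(A)** There are $\theta_-<0<\theta_+$ and $C<\infty$ such that, for $x,y\in\mathbb S$,
$$
p(x)\le Ce^{-\theta_+(x-y)}p(y)\quad(0\le y\le x),\qquad p(x)\le Ce^{-\theta_-(x-y)}p(y)\quad(x\le y\le 0).
$$

**(B)** $n\to\infty$ at any rate, $|M_\pm|/N^{2/3}\to\infty$ at any rate, and $|M_\pm|=O(N)$.

**(C)** For a fixed interval $\Theta=[\vartheta_-,\vartheta_+]\subset(\theta_-,\theta_+)$ with $\vartheta_-<0<\vartheta_+$, we have $u_1\le\frac Na\Lambda(\vartheta_-)$ and $v_1\le\frac Na\Lambda(\vartheta_+)$.

A log-concave $p$ satisfies (A) whenever $\Lambda(\theta_\pm)<\infty$. Indeed, $q(x)=e^{\theta_\pm x}p(x)$ is then bounded and log-concave with $q(0)>0$. So $q(y)\ge\min\{q(0),q(x)\}\ge c\,q(x)$ for $y$ between $0$ and $x$. For such $p$ the domain of $\Lambda$ is open and $\Lambda$ diverges at both ends, so (C) says only that $u_1,v_1=O(N)$.

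The inequalities in (A) are preserved by finite mixtures and by multiplication by a function bounded away from $0$ and $\infty$. Thus (A) also covers, for example, all finite Gaussian mixtures and all centred laws on $\mathbb Z$ whose support is a finite interval.

Define $\tau_-\ge M_-$ and $\tau_+\le M_+$ by
$$
u_1=\frac Na\Lambda\Big(\frac aN(M_--\tau_-)\Big),\qquad v_1=\frac Na\Lambda\Big(\frac aN(M_+-\tau_+)\Big),
$$
and put $s^N_\pm=\tau_\pm/\mathsf T$. Geometrically, $\tau_\pm$ are the points where the Wulff arcs through the two top boundary points are tangent to the wall.

**Theorem 1.** *Assume (A)–(C), and suppose $s^N_\pm\to s_\pm\in[-\infty,\infty]$.*

*(a) If $s_-<s_+$, then $\mathbf x\Rightarrow\nu_{s_-,s_+}$.*

*(b) If $s_-\ge s_+$, then $x_1(0)\to\infty$ in probability.*

*Consequently, under (A)–(C), $\mathbf x\Rightarrow\mu_{a,b}$ if and only if $s^N_-\to-\infty$ and $s^N_+\to+\infty$.*

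This contains both convergence statements of [HKS] quoted above. Indeed, $M_+-\tau_+\le C\sqrt{Nv_1}$, so $v_1=o(M_+^2/N)$ implies $s_+=\infty$, and similarly on the left. The interval need not be symmetric. Translating time therefore gives the limit $\nu_{-\infty,0}$ at the right end of a macroscopic flat facet.

**Corollary 2.** *Assume (A) with $\pm a\in(\theta_-,\theta_+)$. Let $M_\pm=\pm N$, let $n\to\infty$ arbitrarily, and allow any boundary data. Put $u^*=N\Lambda(-a)/a$ and $v^*=N\Lambda(a)/a$. Then $\mathbf x\Rightarrow\mu_{a,b}$ if and only if*
$$
(u^*-u_1)/N^{2/3}\to\infty\quad\text{and}\quad(v^*-v_1)/N^{2/3}\to\infty .
$$
*More generally, (a) and (b) hold whenever the following limits exist in $[-\infty,\infty]$:*
$$
s_-=\lim\frac{u_1-u^*}{|\Lambda'(-a)|\,\mathsf T},\qquad s_+=\lim\frac{v^*-v_1}{\Lambda'(a)\,\mathsf T}.
$$

### 1.4 Method

We never use stochastic monotonicity for the walks. Section 3 replaces it with an approximate comparison principle that is uniform in $n$. Section 4 reduces the problem to $O(\log N)$ curves on a short window. Section 5 replaces these curves by Brownian bridges, and §6 finds the Brownian limit.

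Several ideas are borrowed. The excursion decomposition goes back to [HV], and the curve-by-curve recursion to [CIW1, HKS]. Trading an area tilt for time-dependent tilts of the steps is classical and is also used in [DLZ]. Stopping domains come from [CH], and the choice of regular times for the floor from [ACH, HKS]. The use of log-concavity for path regularity follows [W].

Throughout, $c,C$ are positive constants independent of $N$, and $N$ is large. "Whp" means with probability tending to $1$.

## 2. Quoted results

A *Brownian ensemble* on $[l,r]$ consists of independent standard Brownian bridges $y_1,\dots,y_k$ with strictly ordered endpoints. They are reweighted by $\exp(-\sum_i\int\rho_iy_i)$ and conditioned to be ordered, above a continuous floor, and possibly below a ceiling. The tilts are $\rho_i=a_i$ unless stated otherwise. By the Cameron–Martin formula, subtracting a $C^1$, piecewise quadratic function $g$ from all curves and data changes the tilts to $\rho_i-g''$.

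A *Gibbs state* is a law on infinite families $y_1>y_2>\dots>0$ of continuous curves with two properties:

- Given everything else, the top $k$ curves on any $[l,r]$ form a Brownian ensemble with floor $y_{k+1}$.
- It is *pinned*: $y_k\to0$ locally uniformly in probability as $k\to\infty$.

We use the following results.

**(Q1) Monotonicity** [CIW2, Lemma 2.2]. Brownian ensembles increase stochastically with the endpoints, floor and ceiling, and decrease with the tilts $\rho_i\ge0$. By taking limits, this extends to piecewise constant tilts, absent floors, and zero endpoints.

**(Q2) Confinement** [CIW1; CIW2, Theorem 1.2 and §1.7]. For all $a>0$, the law $\mu_{a,b}$ is a Gibbs state, and under it $\mathbb E\sup_t(y_1(t)-|t|^{1/4})_+<\infty$.

**(Q3) Classification** [BCG, §1.2]. Every Gibbs state is a mixture of extremal ones. For each pair $-\infty\le s_-<s_+\le\infty$ there is exactly one extremal state $\nu_{s_-,s_+}$ under which
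$$
\lim_{t\to\pm\infty}\frac{\frac a2t^2-y_1(t)}{at}=s_\pm\quad\text{a.s.}
$$
There are no other extremal states, and $\nu_{-\infty,\infty}=\mu_{a,b}$. (In [BCG], $a=2$ and the parameters are $L=as_-$, $R=-as_+$. General $a$ follows by Brownian scaling.)

**(Q4) Log-concavity** [P; BL, Theorem 5.1]. Marginals of log-concave functions are log-concave. Reweighting a Gaussian law by a log-concave function does not increase the centred fourth moment of a linear functional. Both facts extend to Brownian bridges by discretizing time.

Under (A), $p$ is bounded and has exponential tails. In the lattice case, $p(0)$ and $p(\pm1)$ are positive. So the next two results apply.

**(Q5) Strong approximation** [KMT]. The interpolated $p$-walk $S$ and a Brownian motion $B$ of variance $\sigma^2$ can be coupled so that $\mathbb P(\max_{[0,m]}|S-B|>C\log m+z)\le Ce^{-cz}$.

**(Q6) Local limit theorem** [R; Pe, Chapter VII]. Let $\mathsf g_m$ be the $N(0,\sigma^2m)$ density. Uniformly over $y=z\sqrt m\in\mathbb S$ with $|z|\le m^{1/6}$,
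$$
p^{*m}(y)=\mathsf g_m(y)\big(1+O((1+|z|^3)/\sqrt m)\big).
$$

## 3. A comparison principle

Let $\langle x\rangle$ be the largest element of $\mathbb S$ not exceeding $x$. Thus $\langle x\rangle=x$ when $\mathbb S=\mathbb R$. Let $p_\theta(x)=e^{\theta x-\Lambda(\theta)}p(x)$, which has mean $\Lambda'(\theta)$.

Fix a compact interval $\Theta'\subset(\theta_-,\theta_+)$ containing $\Theta$ in its interior. Fix $\eta\in(0,1)$ so that $\Lambda'(\Theta')$ contains the $3\eta$-neighbourhood of $\Lambda'(\Theta)$. Choose $w_\pm\in\mathbb S$ with $p(w_\pm)>0$ and $\Lambda'(\Theta')\subset[w_-,w_+]$. By (A), uniformly in $\theta\in\Theta$,
$$
p_\theta\ge c\quad\text{on }[w_-,w_+]\cap\mathbb S, \tag{1}
$$
$$
p_\theta(x)\le Ce^{-c|x-y|}p_\theta(y)\quad\text{if }w_-\le y\le x\text{ or }x\le y\le w_+. \tag{2}
$$
When $y$ is not between $0$ and $x$, (2) follows from (1) and $p_\theta(x)\le Ce^{-c|x|}$. Note also that if a real path $\gamma$ has increments in $[w_-,w_+]$, then so does $\langle\gamma\rangle$.

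### 3.1 Tubes

Let $m=O(N)$ and $\theta_1,\dots,\theta_m\in\Theta$. The *weight* of a set of paths is the integral of $\prod_tp_{\theta_t}(\nabla X(t))$ over the coordinates that are not prescribed. Put $D=\lceil\log^4N\rceil$, $C_0=1+2\max_{\Theta'}\sqrt{\Lambda''}$, and
$$
d(t)=\min\{t,m-t\},\qquad \phi(t)=11C_0\min\big\{d(t)/\sqrt D,\ \sqrt{d(t)}\big\}.
$$
Then $|\nabla\phi|\le C/\log^2N$ and $\sum_t(\nabla\phi(t))^2\le C\log N$.

**Lemma 3.** *Let $\gamma:\{0,\dots,m\}\to\mathbb R$ satisfy $|\nabla\gamma(t)-\Lambda'(\theta_t)|\le\eta$. Put $\mathcal E=\sum_t(\nabla\gamma(t)-\Lambda'(\theta_t))^2$. The paths from $\langle\gamma(0)\rangle$ to $\langle\gamma(m)\rangle$ with $\langle\gamma-\phi\rangle\le X\le\langle\gamma+\phi\rangle$ have weight at least $\exp(-C\mathcal E-\log^5N)$.*

*Proof.* Say that $X$ *follows* a real path $\tilde\gamma$ if $X=\langle\tilde\gamma\rangle$ when $\mathbb S=\mathbb Z$, or $|X-\tilde\gamma|\le D^{-1/2}$ when $\mathbb S=\mathbb R$. Suppose the increments of $\tilde\gamma$ are within $2\eta$ of $\Lambda'(\Theta)$. By (1), following it for $q$ steps has weight at least $(cD^{-1/2})^q$. If $m\le4D$, following $\gamma$ proves the lemma.

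Otherwise, follow $\gamma$ on $[0,D]$. Cut $[D,m-D]$ into $O(\log N)$ blocks at the points $2^iD$ and $m-2^iD$ with $2^iD\le m/4$. On a block of length $\ell$ we have $d/2\le\ell\le6d$.

Suppose that at the start of a block the deviation $e=X-\gamma$ satisfies $|e|\le C_0\sqrt{6d}$. Then $|e|\le C_0\sqrt{12\ell}$ and $|e|/\ell\le\eta$. Let $Q$ be the product of the laws $p_{\theta_t}$ on the block. Let $\tilde Q$ be the product of the tilted laws with means $\nabla\gamma(t)-e/\ell$. Their parameters lie in $\Theta'$.

By Kolmogorov's inequality, with $\tilde Q$-probability at least $3/4$ the path stays within $C_0\sqrt\ell$ of its mean. On this event $A$ we have $|X-\gamma|\le11C_0\sqrt d$ on the block, and $|X-\gamma|\le C_0\sqrt{6d}$ at its end. So the argument can be iterated.

The relative entropy satisfies $\operatorname{Ent}(\tilde Q|Q)\le C(1+\mathcal E')$, where $\mathcal E'$ is the block's share of $\mathcal E$. The entropy inequality gives
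$$
Q(A)\ge\exp\Big(-\frac{\operatorname{Ent}(\tilde Q|Q)+\log2}{\tilde Q(A)}\Big)\ge e^{-C(1+\mathcal E')}.
$$
At time $m-D$ the deviation satisfies $|e|\le C_0\sqrt{6D}$. Finish by following $\gamma+e\,d/D$, which keeps the path in the tube. The total weight is at least $\exp(-C(\mathcal E+\log N+D\log D))$. ∎

### 3.2 One curve

**Lemma 4.** *Let $\lambda\in\mathbb R$. Let $g:\{0,\dots,m\}\to\mathbb R$ satisfy $\nabla g(t)=\Lambda'(\theta_t)$, where $\theta_t\in\Theta$ and $\theta_{t+1}-\theta_t\le\lambda$. Let $X$ be a $p$-bridge with endpoints at most $g$, reweighted by $e^{-\lambda\sum_tX(t)}$. Condition it to lie above an $(\mathbb S\cup\{-\infty\})$-valued floor that is at most $g$, and below an arbitrary ceiling.*

*(a) With $R=\sqrt m\log^6N$, we have $\mathbb P(\max(X-g)>2R)\le e^{-\log^4N}$.*

*(b) If $\lambda\ge N$, then $\mathbb P(\max(X-g)>\epsilon_\lambda)\le m^2e^{-\sqrt\lambda/2}$. Here $\epsilon_\lambda=0$ if $\mathbb S=\mathbb Z$, and $\epsilon_\lambda=2/\sqrt\lambda$ if $\mathbb S=\mathbb R$.*

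*Proof.* Put $G=g+R$ in (a) and $G=g+\epsilon_\lambda$ in (b). On the event in question there are times $l<r$ such that $X\le G$ at $l$ and $r$, while $X>G$ at the $q=r-l-1\ge1$ times between. In (a) we may also require that $X-G$ exceeds $R$ somewhere in $(l,r)$. Call such a path on $[l,r]$ *high*.

Fix $l,r$ and condition on $X$ outside $(l,r)$, with $x=X(l)\le G(l)$ and $y=X(r)\le G(r)$. If the ceiling is not above $G$ throughout $(l,r)$, no high path is allowed. Otherwise every *low* path, meaning one with $\langle g\rangle\le X\le G$ on $(l,r)$, is allowed. It therefore suffices to bound the ratio of the masses of high and low paths, ignoring floor and ceiling, and to sum over at most $m^2$ pairs $(l,r)$.

We first compare the end steps. Let $E_t=\{\langle G(t)\rangle\}$ if $\mathbb S=\mathbb Z$, and $E_t=[G(t)-\eta/2,G(t)]$ if $\mathbb S=\mathbb R$. For $z'\in E_{l+1}$ and $z''\in E_{r-1}$ we have $z'-x\ge w_-$ and $y-z''\le w_+$. So (2) gives, for any $\theta,\theta'\in\Theta$,
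$$
\begin{aligned}
p_\theta(z-x)&\le Ce^{-c(z-G(l+1))}\,\pi_-&&\text{for }z>G(l+1),\\
p_{\theta'}(y-z)&\le C\pi_+&&\text{for }z>G(r-1),
\end{aligned}\tag{3}
$$
where $\pi_-=\inf_{z'\in E_{l+1}}p_\theta(z'-x)$ and $\pi_+=\inf_{z''\in E_{r-1}}p_{\theta'}(y-z'')$. If $\pi_-\pi_+=0$, high paths have zero mass, so assume otherwise.

(a) By summation by parts, the density on $[l,r]$ is proportional to
$$
\prod_{l<t\le r}p_{\theta_t}(\nabla X(t))\ \exp\Big(-\sum_{l<t<r}\big(\lambda-\theta_{t+1}+\theta_t\big)\big(X(t)-G(t)\big)\Big).
$$
The exponential factor is at most $1$ on high paths and at least $1$ on low paths, so we may drop it. Use (3) with $\theta=\theta_{l+1}$ and $\theta'=\theta_r$.

On a high path, either $X-G>R/2$ at time $l+1$, or $X-G$ subsequently rises by at least $R/2$. Under the laws $p_{\theta_t}$, the increments of $X-G$ are centred and have uniform exponential tails. By (3) and the maximal Chernoff bound, high paths have weight at most
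$$
C\pi_-\pi_+e^{-c\min\{R,\,R^2/m\}}\le C\pi_-\pi_+e^{-c\log^6N}.
$$

For low paths, fix $z'\in E_{l+1}$ and $z''\in E_{r-1}$. Apply Lemma 3 on $[l+1,r-1]$ with $\gamma=G-\phi-e$. Here $e=0$ if $\mathbb S=\mathbb Z$. If $\mathbb S=\mathbb R$, then $e$ is the affine function with values in $[0,\eta/2]$ that gives $\gamma$ the endpoints $z',z''$. The tube lies between $g$ and $G$, and $\mathcal E\le C\log N$.

Integrating over $z'$ and $z''$ (only over $z'$ if $q=1$) shows that low paths have weight at least $\pi_-\pi_+e^{-2\log^5N}$. This proves (a).

(b) Use the original density, and (3) with $\theta=\theta'=0$. Without the area factor, high paths have mass at most $C\pi_-\pi_+$.

As low paths, use $X=\langle g\rangle$ if $\mathbb S=\mathbb Z$, and all paths with $g\le X\le g+\lambda^{-1/2}$ if $\mathbb S=\mathbb R$. Without the area factor, these have mass at least $\pi_-\pi_+(c\lambda^{-1/2})^q$ by (1). At each of the $q$ interior times, a high path exceeds each of them by at least $\lambda^{-1/2}$. The ratio of the masses is therefore at most $C(C\sqrt\lambda\,e^{-\sqrt\lambda})^q\le e^{-\sqrt\lambda/2}$. ∎

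### 3.3 All curves

We now use rescaled coordinates. The *grid* is $\mathsf T^{-1}\mathbb Z$. A *profile* is a function $g$ with
$$
g'(t)=(\mathsf T/\mathsf H)\,\Lambda'(\theta(t)),
$$
where $\theta$ is nondecreasing, Lipschitz and $\Theta$-valued. We call $\mathsf H\theta'(t)$ its *curvature*. Affine functions of slope $o(N^{1/3})$ are profiles of curvature $0$.

For $A>0$, let
$$
\omega_A(t)=(\mathsf T/A)\,\Lambda(At/\mathsf H)\qquad\text{for }At/\mathsf H\in\Theta,
$$
and extend it by its tangent lines. This profile has curvature $A$ on the indicated range and $0$ outside it. Since $\sigma^2\mathsf T=\mathsf H^2$,
$$
\omega_A'(t)=At\,\big(1+O(A|t|/\mathsf H)\big). \tag{4}
$$
Write $\omega=\omega_a$.

**Proposition 5.** *Let $J$ be a subinterval of the domain with grid endpoints. Condition on all curves outside the interior of $J$, and let $g$ be a profile on $J$, possibly depending on the conditioning. Each conclusion below holds with conditional probability at least $1-e^{-\log^3N}$, uniformly in $n$.*

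*(i) If $g\ge0$ has curvature at most $a_j$, and $x_j\le g$ at both endpoints, then $x_j\le g+\sqrt{|J|}\log^8N$ on $J$.*

*(ii) If $g$ has curvature $a$, and $x_1\ge g$ at both endpoints, then $x_1\ge g-\sqrt{|J|}\log^8N$ on $J$.*

*Proof.* Put $m=\mathsf T|J|$, $\lambda_i=a_i/N$ and $\theta_t=\theta(t/\mathsf T)$. The function $\Lambda'(\theta(\cdot))$ is bounded and monotone. Hence there is a path $\hat g$ with $\nabla\hat g(t)=\Lambda'(\theta_t)$ within $C$ of $\mathsf Hg(\cdot/\mathsf T)$. Choose it above that function in (i) and below it in (ii).

(i) Since $\mathsf H\mathsf T=N$, we have $\theta_{t+1}-\theta_t\le\lambda_i$ for all $i\ge j$. Put $X_{n+1}=0$ and $e_{n+1}=0$, and define
$$
e_i=e_{i+1}+\begin{cases}\epsilon_{\lambda_i}&\text{if }\lambda_i\ge N,\\ 2\sqrt m\log^6N&\text{if }\lambda_i<N.\end{cases}
$$
Then
$$
\mathbb P(X_j\not\le\hat g+e_j)\le\sum_{i=j}^n\mathbb P\big(X_{i+1}\le\hat g+e_{i+1},\ X_i\not\le\hat g+e_i\big).
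$$
In the $i$th term, condition on all curves other than $X_i$ and apply Lemma 4 to $\hat g+e_{i+1}$. Only $O(\log N)$ indices have $\lambda_i<N$, and the remaining $\lambda_i$ grow geometrically. So the sum is at most $e^{-\log^3N}$, and $e_j\le C\sqrt m\log^7N$.

(ii) Condition on $X_2,\dots,X_n$. Then $-X_1$ has step density $p(-\cdot)$, tilt $-\lambda_1$ and no floor. Assumption (A) is invariant under reflection. Apply Lemma 4(a) to $-X_1$ and $-\hat g$. ∎

## 4. Reduction to a short window

Put $K=N^{1/1000}$ and start with $t_\pm=M_\pm/\mathsf T$. As long as $T=\max\{|t_-|,t_+\}$ exceeds $K$, replace an endpoint of modulus $T$ by the grid point of the same sign whose modulus is nearest to $T^{2/3}$. After boundedly many steps we obtain a window $[t_-,t_+]$ with $|t_\pm|\le K$ and $|t_\pm|\to\infty$.

**Lemma 6.** *For fixed real $\alpha,\beta$, the following hold whp.*

*(i) If $s_-<\alpha<\beta<s_+$, then $x_1(t_-)\le\omega(t_--\alpha)$ and $x_1(t_+)\le\omega(t_+-\beta)$.*

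*(ii) If $\alpha<s_-$, then $x_1(t_-)\ge\omega(t_--\alpha)$. If $\beta>s_+$, then $x_1(t_+)\ge\omega(t_+-\beta)$.*

*Proof.* For the initial endpoints, $x_1(t_\pm)=\omega(t_\pm-s_\pm^N)$, so the claims hold. We show that they survive a step, say from $t_+=T$ to $T'\sim T^{2/3}$. By (4), changing $\beta$ by a fixed nonzero amount changes $\omega(T'-\beta)$ by order $T'$. Since $T>K$, this is much larger than $\sqrt{2T}\log^8N$.

For (i), choose $\beta'\in(\beta,s_+)$. Apply Proposition 5(i) on $[t_-,T]$ to the profile equal to $\omega(t-\alpha)$ left of $\alpha$, to $0$ on $[\alpha,\beta']$, and to $\omega(t-\beta')$ right of $\beta'$.

For (ii), choose grid points $\beta'$ converging to a number in $(s_+,\beta)$. By (C), $\omega(\cdot-\beta')$ has curvature $a$ on all of $[\beta',T]$. Apply Proposition 5(ii) there, using $x_1(\beta')\ge0$. ∎

In case (a) of Theorem 1, Lemma 6 shows that whp
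$$
x_1(t_-),\ x_1(t_+)\le K^3. \tag{5}
$$
Suppose instead that (5) fails, say at $t_+$. The profile $\omega(t+K^2/4a)-\omega(t_-+K^2/4a)$ has slope $(\frac14+o(1))K^2$ on the window and lies below $x_1$ at both ends. Proposition 5(ii) gives
$$
\mathbb P\big(\text{(5) fails and }x_1(0)\le K^2\big)\to0. \tag{6}
$$

For the rest of §4 and §5, condition on the curves at $t_\pm$ and assume (5). All estimates are uniform in this conditioning. Set
$$
k=\min\big\{n,\ \min\{j:a_{j+1}\ge K^{14}\}\big\},\qquad h=x_{k+1},\qquad\delta=K^{-5},
$$
with $h=0$ if $k=n$. Then $k\to\infty$, $k\le C\log N$ and $\sum_{i\le k}a_i\le CK^{14}$. The lengths $\delta$ and $1/K$ are tacitly rounded to the grid.

**Lemma 7.** *Whp the following hold.*

*(i) $x_1\le2K^3$ on the window.*

*(ii) $h\le K^{-2}$ on $U=[t_-+\delta,t_+-\delta]$.*

*(iii) $|x_1(t)-x_1(t_\pm)|\le1$ for all $t$ in the window within $3\delta$ of $t_\pm$.*

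*Proof.* For (i), apply Proposition 5(i) with $g\equiv K^3$.

For (ii), assume $k<n$ and let $t\in U$ be a grid point. By (4), the profile $\omega_{K^{14}}(\cdot-t)$ equals $(\frac12+o(1))K^4>2K^3$ at $t\pm\delta$. Apply Proposition 5(i) with $j=k+1$ on $[t-\delta,t+\delta]$. Together with (i) and a union bound over $t$, this gives $h\le\sqrt{2\delta}\log^8N\le K^{-2}$ on $U$ whp.

For (iii), work on $J=[t_+-1/K,t_+]$. From above, use the affine function joining $2K^3$ to $x_1(t_+)$. From below, use the translate of $\omega$ with value $x_1(t_+)$ and slope $2K^4$ at $t_+$. This translate is negative at the left end of $J$. Proposition 5 bounds the deviation by $6K^4\delta+K^{-1/2}\log^8N\le1$. The left end of the window is symmetric. ∎

## 5. From walks to Brownian bridges

Condition also on all curves of index greater than $k$, and assume Lemma 7(ii).

For $P\ge1$, call a grid point $t\in U$ *left $P$-regular* if $h(s)\le h(t)+P(s-t)$ for all $s\ge t$ in $U$. Define *right $P$-regular* by reflection. Every interval $[t',t'+1/P]\subset U$ with $t'$ on the grid contains a left $P$-regular point. Indeed, maximize $h(s)-Ps$ over grid points $s\ge t'$ in $U$, and use $0\le h\le1$.

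Suppose that $l$ is left $P$-regular, $r$ is right $P$-regular, and $r-l\ge1$. For $i\le k+1$, let $L_i$ be the affine function agreeing with $x_i$ at $l$ and $r$. Then on $[l,r]$,
$$
h\le L_{k+1}+\psi,\qquad\psi(t)=\min\{2P(t-l),\,2P(r-t),\,1\},\qquad\int_l^r\psi'^2=4P. \tag{7}
$$
For $k$-tuples $\mathbf y$ of paths on $[l,r]$, with the convention $y_{k+1}=h$, put
$$
\mathcal A(\mathbf y)=\sum_{i\le k}a_i\int_l^ry_i,\qquad\Omega_z=\{y_i-y_{i+1}\ge z\text{ on }[l,r]\text{ for all }i\le k\}.
$$
Let $\mathsf W$ be the unnormalized measure with density $\prod_{i\le k}\prod_tp(\nabla X_i(t))$ and the given endpoints, viewed in rescaled coordinates. Given everything else, the top $k$ curves on $[l,r]$ have law proportional to $e^{-\mathcal A}\mathbf 1_{\Omega_0}\mathsf W$.

### 5.1 Separated endpoints

As a function of $h$, choose $\lceil K^{20}\rceil$ left $K^{30}$-regular *candidate* times in $[t_-+2\delta,t_-+3\delta]$, at mutual distances at least $K^{-26}$. Choose right candidates symmetrically. Call a time $t$ *separated* if $x_i(t)-x_{i+1}(t)\ge K^{-14}$ for all $i\le k$.

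**Lemma 8.** *Whp some left candidate and some right candidate are separated.*

*Proof.* As a function of $h$, choose a left $K^6$-regular point $l_0\in[t_-+\delta,t_-+2\delta]$, and $r_0$ symmetrically. Condition on the curves at $l_0$ and $r_0$. By Lemma 7(i), we may assume that these values are at most $2K^3$. We use the notation above on $[l_0,r_0]$.

Apply Lemma 3 with $\theta_t=0$ to each of the unscaled paths
$$
\gamma_i=\mathsf H\,(L_i+\psi)(\cdot/\mathsf T)+(2(k-i)+1)\phi,\qquad i\le k.
$$
Their increments are $O(K^6\mathsf H/\mathsf T+k/\log^2N)=o(1)$, and each has $\mathcal E\le CK^6$. We have $\gamma_i-\phi\ge\gamma_{i+1}+\phi$ for $i<k$, and $\gamma_k-\phi\ge X_{k+1}$ by (7). So paths in these tubes belong to $\Omega_0$. Their rescaled heights are at most $3K^3$, which gives $\mathcal A\le CK^{18}$. Hence
$$
\mathsf W[e^{-\mathcal A};\Omega_0]\ge e^{-K^{19}}. \tag{8}
$$

Now bound the $\mathsf W$-mass of the event that $\Omega_0$ holds and no left candidate is separated. Bounding the last step of each path by $\sup p$ leaves $C^k$ times a probability for independent free walks.

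Condition on these walks up to one candidate. At the next candidate, each has rescaled standard deviation at least $K^{-13}$. By the Berry–Esseen theorem, each lies in any given interval of length $2K^{-14}$ with probability at most $C/K$. So the chance that $|x_i-x_{i+1}|<K^{-14}$ there for some $i\le k$ is at most $Ck/K\le\frac12$.

The mass is thus at most $C^k2^{-K^{20}}$. Since $e^{-\mathcal A}\le1$ on $\Omega_0$, division by (8) proves the claim on the left. Time reversal gives it on the right. ∎

Let $l$ be the leftmost separated left candidate, and $r$ the rightmost separated right candidate. The event $\{l=s,\,r=t\}$ depends only on $h$ and the curves outside $(s,t)$. So the conditional law on $[l,r]$ is again proportional to $e^{-\mathcal A}\mathbf 1_{\Omega_0}\mathsf W$. Fix these data, with $x_1(l),x_1(r)\le2K^3$.

### 5.2 Comparison of the laws

Put $m=(r-l)\mathsf T$. Let $\mathsf B$ be the law of $k$ independent Brownian bridges with the same endpoints, multiplied by
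$$
\prod_{i\le k}\mathsf g_m\big(X_i(\mathsf Tr)-X_i(\mathsf Tl)\big).
$$
Its total mass lies in $[e^{-K^7},1]$.

**Lemma 9.** *Let $F,G$ be measurable with values in $[0,4]$. Suppose $F(\mathbf y)\le G(\mathbf y')$ whenever $\|\mathbf y-\mathbf y'\|_\infty\le K^{-51}$. Then*
$$
\mathsf W[F]\le(1+o(1))\mathsf B[G]+e^{-K^{35}},\qquad\mathsf B[F]\le(1+o(1))\mathsf W[G]+e^{-K^{35}}.
$$

*Proof.* Work in unscaled coordinates on $[0,m]$, with terminal values $Y_i$. Put $m'=\lceil K^{-150}\mathsf T\rceil$ and $\rho=K^{20}\sqrt{m'}$.

On $[0,m-m']$, couple free walks $S_i$ with Brownian motions $B_i$ by (Q5), independently over $i$. Complete each path by its own bridge to $Y_i$, arbitrarily if no such bridge exists. Then $\mathsf W[F]=\mathbb E[F(S)\Pi_S]$ and $\mathsf B[G]=\mathbb E[G(B)\Pi_B]$, where
$$
\Pi_S=\prod_ip^{*m'}\big(Y_i-S_i(m-m')\big),\qquad\Pi_B=\prod_i\mathsf g_{m'}\big(Y_i-B_i(m-m')\big).
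$$
Both factors are at most $C^k$.

Let $\mathcal K$ be the event that all $|S_i-B_i|\le K^{40}$ on $[0,m-m']$. Then $\mathbb P(\mathcal K^c)\le e^{-cK^{40}}$. Let $\mathcal O_S$ be the event that every $S_i$ stays within $\rho$ of $S_i(m-m')$ afterwards, and define $\mathcal O_B$ likewise. We claim
$$
\mathbb E[\Pi_S;\mathcal O_S^c]+\mathbb E[\Pi_B;\mathcal O_B^c]\le C^ke^{-cK^{40}}. \tag{9}
$$
If $\mathcal O_S$ fails, then some walk either moves by more than $\rho/2$ in the first $m'-1$ of these steps, or has a last step larger than $\rho/2$. In the first case, use the maximal Chernoff bound and bound the last step's density by $\sup p$. In the second, use $p(x)\le Ce^{-c|x|}$. If $\mathcal O_B$ fails, then either a total displacement or a centred bridge exceeds $\rho/2$, and Gaussian bounds apply. This proves (9).

On $\mathcal K\cap(\mathcal O_S\cup\mathcal O_B)$, corresponding arguments in $\Pi_S$ and $\Pi_B$ have size at most $2\rho$ and differ by at most $K^{40}$. By (Q6),
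$$
\Pi_S/\Pi_B=\big(1+O(K^{60}/\sqrt{m'})\big)^k=1+o(1).
$$
On $\mathcal K\cap\mathcal O_S\cap\mathcal O_B$, the rescaled distance between $S$ and $B$ is at most $(K^{40}+2\rho)/\mathsf H=O(K^{-55})$.

To obtain the first inequality, restrict to $\mathcal K\cap\mathcal O_S$ and replace $\Pi_S$ by $\Pi_B$. Then restrict to $\mathcal O_B$ and replace $F(S)$ by $G(B)$. The discarded terms are bounded by (9) and the estimate on $\mathcal K^c$. The second inequality is symmetric. ∎

**Proposition 10.** *Let $F$ be a fixed bounded Lipschitz function of finitely many curves on a compact interval. Its conditional expectation for the walks on $[l,r]$ differs by $o(1)$ from its expectation under the Brownian ensemble with the same endpoints and floor $h$. The error is uniform in the data.*

*Proof.* Let $Z(z)=\mathsf B[e^{-\mathcal A};\Omega_z]$. The set $\{(\mathbf y,z):\mathbf y\in\Omega_z\}$ is convex and $\mathcal A$ is linear. By (Q4), $\log Z$ is concave. It is also nonincreasing.

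Put $z_0=K^{-14}/2$, and use (7) with $P=K^{30}$. The endpoints are separated, so paths with $\|y_i-L_i-\psi\|_\infty\le z_0/2$ for all $i\le k$ belong to $\Omega_{z_0}$. They also have $\mathcal A\le CK^{18}$. By the Cameron–Martin formula and the Brownian small-ball estimate, each bridge lies in its tube with probability at least $\exp(-2P-C(r-l)/z_0^2)$. Hence $Z(z_0)\ge e^{-K^{31}}$.

Put $\epsilon=K^{-50}$. On $\Omega_{-\epsilon}$ all $y_i\ge-k\epsilon$, so $e^{-\mathcal A}\le2$ and $Z(-\epsilon)\le2$. Concavity now gives
$$
0\le\log\frac{Z(-\epsilon)}{Z(\epsilon)}\le\frac{2\epsilon}{z_0+\epsilon}\log\frac{Z(-\epsilon)}{Z(z_0)}\le CK^{-5}. \tag{10}
$$

We may assume $0\le F\le1$. A perturbation of size $K^{-51}$ changes $F$ and $\mathcal A$ by $o(1)$, and changes each gap by less than $\epsilon$. Lemma 9 therefore yields
$$
\mathsf W[Fe^{-\mathcal A};\Omega_0]\le(1+o(1))\,\mathsf B[(F+o(1))e^{-\mathcal A};\Omega_{-\epsilon}]+e^{-K^{35}},
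$$
$$
Z(\epsilon)\le(1+o(1))\,\mathsf W[e^{-\mathcal A};\Omega_0]+e^{-K^{35}}.
$$
By (10) and $Z(\epsilon)\ge e^{-K^{31}}$, the walk expectation of $F$ is at most the Brownian expectation plus $o(1)$. Apply the same bound to $1-F$. ∎

## 6. Brownian ensembles with high boundary data

**Proposition 11.** *Consider Brownian ensembles $\mathbf y$ with $k_N\to\infty$ curves on $[l_N,r_N]$, where $l_N\to-\infty$ and $r_N\to\infty$. Suppose the floors take values in $[0,\varepsilon_N]$, with $\varepsilon_N\to0$. Define $\alpha_N\ge l_N$ and $\beta_N\le r_N$ by*
$$
y_1(l_N)=\tfrac a2(l_N-\alpha_N)^2,\qquad y_1(r_N)=\tfrac a2(r_N-\beta_N)^2. \tag{11}
$$
*If $\alpha_N\to s_-$ and $\beta_N\to s_+$, then conclusions (a) and (b) of Theorem 1 hold for $\mathbf y$.*

*Proof of (a).* Let
$$
f_N(t)=\tfrac a2\big[(\alpha_N-t)_+^2+(t-\beta_N)_+^2\big].
$$
For large $N$ we have $\alpha_N<\beta_N$, and $f_N$ agrees with $y_1$ at both endpoints.

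**Step 1: the lower curves.** Put $\kappa=a\sqrt b$ and $q=b^{-1/4}$. Define
$$
g_N(t)=\tfrac\kappa2\big[(\alpha_N'-t)_+^2+(t-\beta_N')_+^2\big],
$$
where $\alpha_N'=(1-q)l_N+q\alpha_N$ and $\beta_N'=(1-q)r_N+q\beta_N$. Then $g_N\le f_N$ on $[l_N,r_N]$, with equality at the endpoints. Moreover, $g_N$ vanishes on any fixed compact set for large $N$.

Given $y_1$, the curves $(y_i-g_N-\varepsilon_N)_{i\ge2}$ form a Brownian ensemble with nonpositive floor and endpoints. Their tilts satisfy $a_i-g_N''\ge(ab-\kappa)b^{i-2}>0$. By (Q1) and the Gibbs property, they are stochastically dominated by the top curves of $\mu_{ab-\kappa,b}$. By (Q2), every subsequential limit of $\mathbf y$ is pinned, and
$$
\mathbb E\sup_t\big(y_2(t)-f_N(t)-|t|^{1/4}\big)_+\le C. \tag{12}
$$

**Step 2: the top curve.** Fix real numbers $\alpha,\beta$ with $s_-<\alpha<\beta<s_+$. Let $\chi\ge0$ be the $C^1$ function with $\chi''=\mathbf 1_{[\alpha,\beta]}$ that vanishes at $(\alpha+\beta)/2$. It grows linearly in both directions. For $\zeta\in(0,a/2)$, put
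$$
\xi=\sup_t\,(y_2-f_N-\zeta\chi)_+(t).
$$
By (12), $\mathbb E\xi\le C_\zeta$.

Given the lower curves, $y_1-f_N-\zeta\chi-\xi$ has nonpositive floor and endpoints, and tilt at least $\frac a2\mathbf 1_{[\alpha,\beta]}$. By (Q1), it is dominated by a Brownian excursion $e$ on $[l_N,r_N]$ reweighted by $\exp(-\frac a2\int_\alpha^\beta e)$.

The pair $(e(\alpha),e(\beta))$ has density on $(0,\infty)^2$ proportional to
$$
xy\,\exp\Big(-\frac{x^2}{2(\alpha-l_N)}-\frac{y^2}{2(r_N-\beta)}\Big)\,\Gamma(x,y).
$$
Here $\Gamma>0$ is the tilted heat kernel on $[\alpha,\beta]$, killed at $0$. It does not depend on $N$. Dropping the killing and computing a Gaussian expectation gives $\Gamma(x,y)\le Ce^{-c(x+y)}$. So $e(\alpha)$ and $e(\beta)$ have uniformly bounded means.

Given these two values, each of the three pieces of $e$ is dominated by a three-dimensional Bessel bridge. Hence $\mathbb Ee(t)\le C(1+\sqrt{|t|})$. Renaming $\zeta$, we conclude that for every $\zeta>0$,
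$$
\mathbb E\big(y_1(t)-f_N(t)\big)_+\le\zeta|t|+C_\zeta. \tag{13}
$$

**Step 3: concavity and tightness.** For each $j$, we claim that
$$
m_j(t)=\sum_{i\le j}\big(\mathbb Ey_i(t)-\tfrac{a_i}2t^2\big)
$$
is concave. Resample the top $j$ curves on an interval and remove their floor. By (Q1), this lowers them. Without the floor, their sum is independent of their differences, so the ordering constraint does not affect it. Its mean is $\frac12\sum_{i\le j}a_it^2$ plus an affine function. Taking expectations shows that $m_j$ lies above its chords.

In particular, $\mathbb Ey_1-f_N$ is concave on $[l_N,\alpha_N]$ and on $[\beta_N,r_N]$, and is nonnegative at their endpoints. So $\mathbb Ey_1\ge f_N$ everywhere. With (13), this gives
$$
\mathbb E|y_1(t)-f_N(t)|\le2\zeta|t|+2C_\zeta. \tag{14}
$$

The concave functions $m_j$ are locally bounded uniformly in $N$. Hence the means $\mathbb Ey_i$ are locally Lipschitz uniformly in $N$. The ensemble is a log-concave reweighting of independent bridges. So (Q4) bounds the centred fourth moment of $y_i(t)-y_i(s)$ by $3(t-s)^2$. Kolmogorov's criterion gives tightness.

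**Step 4: limits are Gibbs states.** Fix $j$ and $t$. Take a smooth compactly supported $\psi\ge0$ with $\psi(t)=1$. Adding $z\psi$ to the top $j$ curves, for $z\in[0,1]$, preserves all constraints. On the event $\mathcal M_A=\{\max_{\operatorname{supp}\psi}y_1<A\}$, this shift multiplies the density by
$$
\exp\Big(-z\sum_{i\le j}\int(a_i\psi-\psi''y_i)-\frac{jz^2}2\int\psi'^2\Big)\ge c_A>0.
$$
Write $\Delta=y_j(t)-y_{j+1}(t)$. It follows that
$$
\mathbb P\big(\Delta\in[z,z+\epsilon)\big)\ge c_A\,\mathbb P(\Delta<\epsilon,\ \mathcal M_A).
$$
Summing over the multiples $z$ of $\epsilon$ in $[0,1]$ gives $\mathbb P(\Delta<\epsilon,\mathcal M_A)\le\epsilon/c_A$. So in any subsequential limit, the curves are a.s. strictly ordered at each fixed time.

The law of a Brownian ensemble is weakly continuous in its endpoints and floor, at data whose endpoints are strictly ordered and strictly above the floor. Indeed, the normalizing constant is then positive, and a Brownian bridge a.s. does not touch a given continuous curve without crossing it [CH, Corollary 2.9]. The Gibbs identities, tested against bounded continuous functions, therefore pass to the limit. They also imply strict ordering at all times. By Step 1, each subsequential limit is a Gibbs state.

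**Step 5: identification.** Let $f(t)=\frac a2[(s_--t)_+^2+(t-s_+)_+^2]$. By (14) and Fatou's lemma, any limit satisfies $\mathbb E|y_1(t)-f(t)|=o(|t|)$. Hence $(\frac a2t^2-y_1(t))/(at)\to s_\pm$ in probability as $t\to\pm\infty$. By (Q3), its extremal decomposition is concentrated on $\nu_{s_-,s_+}$.

*Proof of (b).* Suppose first that $s_+=-\infty$, and fix $\beta<0$. On $[\beta,r_N]$, remove the floor of $y_1$ and lower its endpoints to $0$ and $\frac a2(r_N-\beta)^2$. This shows that, for large $N$, $y_1(0)$ dominates a Gaussian with mean $\frac a2\beta^2$ and variance at most $|\beta|$. Let $\beta\to-\infty$. The case $s_-=+\infty$ is symmetric.

Otherwise $s_-\ge s_+$ are both finite. By (Q1), $y_1$ dominates a bridge with the same endpoints and tilt $a$, conditioned only to be positive at time $0$. Before conditioning, its value at $0$ is Gaussian. The variance is $V_N=|l_N|r_N/(r_N-l_N)\to\infty$, and the mean is $aV_N(\alpha_N-\beta_N)+O(1)$. After conditioning, its density on $x>0$ is proportional to
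$$
\exp\Big(\big(a(s_--s_+)+o(1)\big)x-\frac{x^2}{2V_N}\Big).
$$
Since $s_--s_+\ge0$, this law escapes to infinity. ∎

## 7. Proofs of the main results

*Proof of Theorem 1.* On the event (5), Lemmas 7 and 8 produce whp an interval $[l,r]$ to which Proposition 10 applies. Its floor lies in $[0,K^{-2}]$, and it carries $k\to\infty$ curves. Define $\alpha_N,\beta_N$ from $x_1(l),x_1(r)$ as in (11).

For fixed $\beta$, (4) and $|r-t_+|\le3\delta$ give
$$
\omega(t_+-\beta)=\tfrac a2(r-\beta)^2+o(1).
$$
Also $|x_1(r)-x_1(t_+)|\le1$ and $r\to\infty$. So the bound in Lemma 6(i) implies $\beta_N\ge\beta-o(1)$, and the bound in Lemma 6(ii) implies $\beta_N\le\beta+o(1)$. The left end is symmetric.

In case (a), (5) holds whp and $(\alpha_N,\beta_N)\to(s_-,s_+)$ in probability. Choose sets of data, of probability tending to $1$, on which this convergence is uniform. Proposition 11 applies to every sequence drawn from these sets. Hence, for $F$ as in Proposition 10, the Brownian expectations of $F$ converge to $\nu_{s_-,s_+}[F]$ uniformly on them. Proposition 10 gives $\mathbb EF(\mathbf x)\to\nu_{s_-,s_+}[F]$, which proves (a).

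In case (b), (6) handles the event that (5) fails. On (5), Lemma 6(ii) shows that $(\alpha_N,\beta_N)$ approaches, in probability, the compact set $\{\alpha\ge\beta\}\subset[-\infty,\infty]^2$. Repeat the preceding argument along convergent subsequences, using Proposition 11(b) and compactly supported Lipschitz functions of $x_1(0)$. This proves (b).

The final equivalence follows by passing to subsequences, because the states $\nu_{s_-,s_+}$ are distinct. ∎

*Proof of Corollary 2.* Choose $a'\in(a,2a)$ with $\Theta=[-a',a']\subset(\theta_-,\theta_+)$. Passing to a subsequence, we may assume that (C) always holds or always fails at the same end.

Suppose (C) holds. For bounded $s^N_\pm$, Taylor's formula gives
$$
u_1-u^*=(1+o(1))\,|\Lambda'(-a)|\,\tau_-,\qquad v^*-v_1=(1+o(1))\,\Lambda'(a)\,\tau_+.
$$
Since $u_1$ and $v_1$ are monotone in $\tau_-$ and $\tau_+$, the two definitions of $s_\pm$ also agree when they are infinite. Theorem 1 applies.

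Suppose (C) fails, say $v_1>N\Lambda(a')/a$. Then the limit $s_+$ in the corollary is $-\infty$. Put $\beta=\lceil N(1-a'/a)\rceil/\mathsf T$. Proposition 5 does not use (C), so its part (ii) applies to $\omega(\cdot-\beta)$ on $[\beta,N/\mathsf T]$. It gives $X_1(0)\ge cN$ whp, which is conclusion (b). ∎
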